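\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}\newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bL}{\mathbf L}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\oX}{\overline X}
\newcommand{\oC}{\overline C}

\begin{document}
\baselineskip 16pt

\title[Hyperlogarithm functions and their alphabets]{Hyperlogarithm functions on smooth complex varieties and their alphabets}
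\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex variety of any dimension, and let $A_X$ be the algebra of multivalued functions obtained from the regular forms on $X$ by repeatedly taking primitives. We show that $A_X\simeq\cO(G_X)\otimes\cO(X)$ for a quotient $G_X$ of the prounipotent fundamental group, and we determine when $A_X$ consists of all functions with moderate growth and unipotent monodromy. This extends theorems of Enriquez and Zerbini on affine curves. For every affine $X$, we prove that a single finite set of one-forms suffices to write an $\cO(X)$-basis of $A_X$ as iterated integrals of integrable words, and that $A_X$ is also spanned by the integrals of integrable words in exact forms. In contrast with the case of curves, the span of such a basis cannot in general be made a monodromy-stable algebra. On the configuration space of $n\geq2$ points of an affine curve of positive genus, every non-degenerate Maurer-Cartan element involves infinitely many independent one-forms.
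\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{The context}

Let $C$ be a smooth affine complex curve with universal cover $\tilde C$. Enriquez and Zerbini \cite{EZ1} studied the smallest algebra $A_C$ of holomorphic functions on $\tilde C$ which is closed under integration against regular differentials. They identified it with the algebra of functions with moderate growth and unipotent monodromy. They also attached a decomposition $A_C\simeq\cH_C(J)\otimes\cO(C)$ to each non-degenerate Maurer-Cartan element $J$, where $\cH_C(J)$ is a monodromy-stable algebra generalizing that of the hyperlogarithms. One may build $J$ out of representatives of a basis of $\mathrm H^1_{\mathrm{dR}}(C)$. The elements of $\cH_C(J)$ are then iterated integrals in a \emph{finite alphabet} of one-forms, as the classical hyperlogarithms are (see also \cite{LS}).

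In higher dimension, one must restrict to words which satisfy Chen's integrability condition \cite{Ch}. On an affine variety, the integrable words in all regular forms compute the prounipotent fundamental group (\cite{H}, \S13). For complements of hyperplane arrangements, the finitely many logarithmic forms suffice (\cite{K}). The resulting algebras of functions are basic tools in the period computations of Brown \cite{Br}, who also developed an abstract notion of unipotent closure, and of Tosi \cite{T}.

The situation changes for configuration spaces of curves of positive genus. Flat connections and polylogarithms were constructed in genus one in \cite{CEE,BL,FM}, and in higher genus in \cite{E,EZ2,DESZ,DS}. These constructions involve infinite families of one-forms. This is to be expected from the usual recursive method, which corrects the failure of integrability in each length by introducing new letters.

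The purpose of this paper is to extend the results of \cite{EZ1} to all dimensions, and to decide whether infinite alphabets are really needed. The answer has two halves. A finite alphabet always suffices for the functions on an affine variety, and even for a basis whose span is closed under differentiation (Thm.~B). But it does not suffice for the non-degenerate Maurer-Cartan elements (Thm.~D), so the exact analogue of the one-dimensional picture is false.

\subsection{The main results}

\subsubsection{Conventions}

All varieties and groups are over $\C$. We fix a smooth connected variety $X$, a universal cover $\tilde X\to X$ with automorphism group $\Gamma_X$, and a point $x_0\in\tilde X$. We write $f_{|\gamma}(x):=f(\gamma x)$. The prounipotent completion of $\Gamma_X$ is $c:\Gamma_X\to\Gamma_X^{\mathrm{un}}$. We denote by $\cO(X)$ and $\Omega^p(X)$ the spaces of global regular functions and $p$-forms, and we identify them with their pull-backs to $\tilde X$. We let $\oX$ be a smooth compactification such that $D:=\oX\smallsetminus X$ is a simple normal crossings divisor.

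If $A$ is a $\Gamma_X$-module, $F_nA$ is the subspace killed by the $(n+1)$-st power of the augmentation ideal $(\C\Gamma_X)_+$, and $F_\infty A:=\cup_nF_nA$. For $H$ a prounipotent group, $F_n\cO(H)$ is defined in the same way by the action of $H$ by translations. The algebra of functions of moderate growth is $\cO_{mod}(\tilde X)\subset\cO_{hol}(\tilde X)$ (see \S\ref{ss:mod}).

\subsubsection{The algebra $A_X$ and Maurer-Cartan (MC) elements}

\begin{defn}
(a) A unital subalgebra $A\subset\cO_{hol}(\tilde X)$ is \emph{stable} if it contains every holomorphic $f$ such that $df\in A\cdot\Omega^1(X)$. The intersection of all stable subalgebras is $A_X$.

(b) We set $F^\delta_0:=\C$, $F^\delta_{n+1}:=\{f\,|\,df\in F^\delta_n\cdot\Omega^1(X)\}$ and $F_n^\mu:=\cO(X)\cdot F^\delta_n$.
\end{defn}

\begin{defn}
For a subspace $V\subset\Omega^1(X)$, the space $\Int(V)$ of \emph{integrable words} is the kernel of the linear map defined on the shuffle algebra $\oplus_rV^{\otimes r}$ by
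$$
[\omega_1|\cdots|\omega_r]\mapsto\sum_{i}[\omega_1|\cdots|d\omega_i|\cdots|\omega_r]+\sum_i[\omega_1|\cdots|\omega_i\wedge\omega_{i+1}|\cdots|\omega_r],
$$
all tensor products being over $\C$. Its part of length $\leq n$ is $F_n\Int(V)$. Iterated integration from $x_0$ is denoted $I_{x_0}:\Int(V)\to\cO_{hol}(\tilde X)$.
\end{defn}

\begin{defn}
An \emph{MC element} for $X$ is a pair $(H,J)$, where $H$ is a prounipotent group with Lie algebra $\mathfrak h$ and $J\in\Omega^1(X)\hat\otimes\mathfrak h$ satisfies $dJ+\frac12[J,J]=0$. It has a \emph{finite alphabet} if $J\in V\otimes\mathfrak h$ for some finite-dimensional $V\subset\Omega^1(X)$.
\end{defn}

Let $\bL_J:\tilde X\to H$ be the solution of $d\bL_J=\bL_JJ$, $\bL_J(x_0)=1$. Then $\bL_J(\gamma x)=\rho_J(\gamma)\bL_J(x)$ for a morphism $\rho_J:\Gamma_X\to H$, the monodromy, which extends to $\Gamma_X^{\mathrm{un}}$. The algebra morphism
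$$
f_J:\cO(H)\otimes\cO(X)\to\cO_{hol}(\tilde X),\qquad a\otimes\varphi\mapsto(a\circ\bL_J)\,\varphi
$$
is equivariant when $\Gamma_X$ acts on $\cO(H)$ by left translations. We set $\cH_X(J):=f_J(\cO(H)\otimes1)$.

\begin{defn}
$K_X\subset\Gamma_X^{\mathrm{un}}$ is the intersection of the kernels of all the $\rho_J$, and $G_X:=\Gamma_X^{\mathrm{un}}/K_X$. An MC element is \emph{non-degenerate} if $\rho_J$ induces an isomorphism $G_X\to H$.
\end{defn}

A non-degenerate $J$ determines a $K_X$-torsor over $X$. Pushing it out along characters gives an $\cO(X)$-linear map $\kappa_J:\cO(X)\otimes\mathrm{Hom}(K_X,\mathbb G_a)\to\mathrm H^1(X,\cO_X)$ (see \S\ref{ss:crit}).

\begin{thmA}[see \S\ref{s:A}]
Let $X$ be any smooth connected variety. Then non-degenerate MC elements exist, and each of them has the following properties.

(a) $f_J$ is a $\Gamma_X$-equivariant algebra isomorphism $\cO(H)\otimes\cO(X)\to A_X$.

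(b) For $n\geq0$, one has $F_nA_X=f_J(F_n\cO(H)\otimes\cO(X))=F_n^\mu$ and
$$
I_{x_0}(F_n\Int(\Omega^1(X)))=F_n^\delta=f_J\big(F_n\cO(H)\otimes1+F_{n-1}\cO(H)\otimes\cO(X)\big).
$$

(c) $A_X\subset F_\infty\cO_{mod}(\tilde X)$, with equality if and only if $\kappa_J$ is injective. If $\mathrm H^1(X,\cO_X)=0$, for instance if $X$ is affine, then $G_X=\Gamma_X^{\mathrm{un}}$ and equality holds.
\end{thmA}

For an affine curve, this recovers Thms.~A, B and C of \cite{EZ1}. The inclusion in (c) can be strict (Prop.~\ref{p:compact}). Thm.~A is derived from Deligne's Riemann-Hilbert correspondence \cite{D1}, and its affine case will not surprise specialists. The main work lies in the next three theorems.

\subsubsection{Alphabets on affine varieties}

Let $X$ be affine. One can take $\oX$ projective and find an effective divisor $Z$ supported on $D$ such that, with $S_m:=\mathrm H^0(\oX,\cO(mZ))\subset\cO(X)$,
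\begin{equation}\label{e:Z}
\mathrm H^1(\oX,\cO(Z))=0,\qquad S_1\cdot S_1=S_2,\qquad S_1\text{ generates }\cO(X)
\end{equation}
(see \S\ref{ss:summand}). The space $V_Z:=\mathrm H^0(\oX,\Omega^1_{\oX}(\log D)(16Z))\subset\Omega^1(X)$ is finite-dimensional.

\begin{thmB}[see \S\ref{s:B}]
Let $X$ be affine. Then $A_X=I_{x_0}(\Int(V_Z))$. Moreover, there is a subspace $\cH\subset A_X$ containing $1$ such that $d\cH\subset\cH\cdot V_Z$ and the product map $\cH\otimes\cO(X)\to A_X$ is bijective.
\end{thmB}

Thus the order of the poles of the letters is bounded independently of the length of the words. We have not tried to optimize the constant $16$. A second feature of curves is that all letters are closed, so that integrability is a homogeneous condition. This too can be achieved in general.

\begin{thmC}[see \S\ref{s:C}]
Let $X$ be affine.

(a) $A_X=I_{x_0}(\Int(d\cO(X)))$.

(b) Every unipotent algebraic flat connection on $X$ embeds in a connection $d+dM$ on a trivial bundle, where $M$ is a strictly triangular matrix over $\cO(X)$ with $dM\wedge dM=0$.
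\end{thmC}

We do not know whether the alphabet can always be taken finite and closed at the same time.

\subsubsection{Configuration spaces}

Let $\Conf_n(C)$ be the space of $n$-tuples of distinct points of a smooth connected curve $C$. It is affine when $C$ is.

\begin{thmD}[see \S\ref{s:D}]
(a) Let $C$ be affine or complete, of genus $\geq1$. Let $n\geq2$, and assume $n\geq3$ if $C$ is complete of genus $1$. Let $G$ be the prounipotent completion of $\pi_1(\Conf_n(C))$, and let $U\subset\Conf_n(C)$ be a dense Zariski open subset. If $(G,J)$ is an MC element for $U$ whose monodromy is the natural morphism $\pi_1(U)\to G$, then $J$ does not have a finite alphabet.

(b) Let $C$ be affine, $n\geq1$ and $X=\Conf_n(C)$. The following are equivalent:
\begin{itemize}
\item[(i)] $n=1$, or $C$ has genus $0$;
\item[(ii)] some non-degenerate MC element for $X$ has a finite alphabet;
\item[(iii)] there are a finite-dimensional $V\subset\Omega^1(X)$ and a $\Gamma_X$-stable subalgebra $\cH\subset A_X$ such that $d\cH\subset\cH\cdot V$ and $\cH\otimes\cO(X)\to A_X$ is bijective.
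\end{itemize}
\end{thmD}

In the range of (a), no rational trivialization of the universal connections of \cite{CEE,E} involves only finitely many one-forms. This applies in particular to the trivialization of \cite{EZ2}.

\subsection{Organization of the paper}

Part 1 contains the proofs. After the preliminaries of \S\ref{s:prelim}, Thms.~A, B, C and D are proved in \S\S\ref{s:A}, \ref{s:B}, \ref{s:C} and \ref{s:D} respectively. The last three of these sections are independent of one another. Part 2 treats complete curves and gives an application to finite models of the de Rham algebra.

\part{Proofs of Theorems A, B, C, D}

\section{Integrable words and moderate growth functions}\label{s:prelim}

In \S\ref{ss:words} we give a criterion for a function to be the integral of an integrable word. In \S\ref{ss:mod} we state the results of Deligne that will be used.

\subsection{Integrable words}\label{ss:words}

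By \cite{Ch}, $\Int(V)$ is stable under the shuffle product and under deconcatenation, and $I_{x_0}$ is a well-defined algebra morphism. If $(\omega_i)$ is a basis of $V$ and $w=\lambda+\sum_i[w_i|\omega_i]\in\Int(V)$ with $\lambda\in\C$, then $w_i\in\Int(V)$ and
\begin{equation}\label{e:dI}
dI_{x_0}(w)=\sum_iI_{x_0}(w_i)\,\omega_i .
\end{equation}
By induction on $n$, one gets $I_{x_0}(F_n\Int(V))\subset F_n^\delta\subset A_X$.

\begin{lem}\label{l:words}
Let $W\subset\cO_{hol}(\tilde X)$ be a subspace such that $dW\subset W\cdot V$ and such that $W\otimes\Omega^p(X)\to\Omega^p_{hol}(\tilde X)$ is injective for $p=1,2$. Define $\tau_i\in\mathrm{End}(W)$ by $df=\sum_i\tau_i(f)\omega_i$. If $f\in W$ is killed by all products of $n+1$ of the $\tau_i$, then $f\in I_{x_0}(F_n\Int(V))$.
\end{lem}

\begin{proof}
Repeated integration along a path shows that $f$ is the iterated integral of
$$
\sum_{r\leq n}\ \sum_{i_1,\ldots,i_r}(\tau_{i_1}\cdots\tau_{i_r}f)(x_0)\,[\omega_{i_1}|\cdots|\omega_{i_r}].
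$$
The identity $d^2=0$ and the injectivity for $p=2$ give $\sum_i\tau_i\otimes d\omega_i+\sum_{i,j}\tau_j\tau_i\otimes\omega_j\wedge\omega_i=0$. Inserting this identity at each position shows that the word is integrable.
\end{proof}

\subsection{Moderate growth}\label{ss:mod}

Near a point of $D$, choose coordinates in which $D=\{t_1\cdots t_r=0\}$. A function $f\in\cO_{hol}(\tilde X)$ has \emph{moderate growth} if, near every such point, each branch of $f$ on a region where the $\arg t_i$ are bounded is $O(|t_1\cdots t_r|^{-m})$ for some $m$. These functions form a $\Gamma_X$-stable algebra $\cO_{mod}(\tilde X)$. A map from $\tilde X$ to a vector space or to a prounipotent group is called \emph{moderate} if its coordinates lie in this algebra.

\begin{prop}[\cite{D1}, II, \S\S4--5]\label{p:deligne}
Let $M$ be a finite-dimensional unipotent $\Gamma_X$-module.

(a) The flat bundle $\Gamma_X\backslash(\tilde X\times M)$ extends uniquely to an algebraic vector bundle $\overline E(M)$ on $\oX$ with a logarithmic connection having nilpotent residues. The functor $\overline E$ is exact and compatible with tensor products.

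(b) The regular sections of $E(M):=\overline E(M)_{|X}$ are the moderate equivariant maps $\tilde X\to M$. In particular, $\cO_{mod}(\tilde X)^{\Gamma_X}=\cO(X)$.

(c) An algebraic flat connection on $X$ which is unipotent, i.e.\ an iterated extension of $(\cO_X,d)$, is canonically isomorphic to $E(M)$, where $M$ is its monodromy.
\end{prop}

We extend $E$ and $\overline E$ to unions of such modules. A morphism $\rho$ from $\Gamma_X$ to a prounipotent group $H$ then defines an algebraic $H$-torsor $P_\rho:=\mathrm{Spec}\,E(\cO(H))$ over $X$, with an algebraic flat connection. Its set of points is $\Gamma_X\backslash(\tilde X\times H)$.

\begin{lem}\label{l:torsor}
(a) The sections of $P_\rho$ are the moderate maps $\bL:\tilde X\to H$ such that $\bL(\gamma x)=\rho(\gamma)\bL(x)$. Those with $\bL(x_0)=1$ are exactly the $\bL_J$, where $(H,J)$ is an MC element with $\rho_J=\rho$.

(b) The map $\phi\mapsto\phi(-,1)$ is an isomorphism $\cO(P_c)\to F_\infty\cO_{mod}(\tilde X)$.
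\end{lem}

\begin{proof}
(a) The first statement follows from Prop.~\ref{p:deligne}(b). The form $\bL^{-1}d\bL$ attached to a section is regular because the connection is algebraic. Conversely, $\bL_J$ is moderate by Prop.~\ref{p:deligne}(b),(c), applied to $d+J$ in each finite-dimensional representation of $H$.

(b) $\cO(\Gamma_X^{\mathrm{un}})$ is the space of linear forms on $\C\Gamma_X$ which vanish on a power of $(\C\Gamma_X)_+$. Hence $f\in F_\infty\cO_{mod}(\tilde X)$ determines a unique moderate equivariant $\phi$ with $\phi(x,c(\gamma)^{-1})=f(\gamma x)$. This defines the inverse map.
\end{proof}

\section{The structure of $A_X$}\label{s:A}

We construct non-degenerate MC elements in \S\ref{ss:exist}, study $f_J$ in \S\ref{ss:fJ}, and compare $A_X$ with $F_\infty\cO_{mod}(\tilde X)$ in \S\ref{ss:crit}.

\subsection{Existence of non-degenerate MC elements}\label{ss:exist}

\begin{prop}\label{p:exist}
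There is a non-degenerate MC element. If $\mathrm H^1(X,\cO_X)=0$, then $K_X=1$.
\end{prop}

\begin{proof}
Set $G:=\Gamma_X^{\mathrm{un}}$. Call a closed normal subgroup $K\subset G$ of finite codimension \emph{admissible} if there is a moderate equivariant map $\tilde X\to G/K$. A closed normal subgroup containing an admissible one is admissible.

Let $H$ be unipotent, let $\rho:G\to H$ be a morphism, and let $\bL$ be a section of $P_\rho$. Since $H$ is unipotent, the projection $H\to\rho(G)\backslash H$ has an algebraic section $s$. The map $u:=s(\rho(G)\bL)$ is moderate and invariant, and $\bL u^{-1}$ takes its values in $\rho(G)$. So $\ker\rho$ is admissible. It follows that $K_X$ is the intersection of the admissible subgroups. Taking for $H$ a product, one also sees that finite intersections of admissible subgroups are admissible.

Let $K_n$ be the smallest admissible subgroup containing the $n$-th term of the lower central series. Then $G_X=\varprojlim G/K_n$. Suppose that a moderate equivariant map $\bL_n:\tilde X\to G/K_n$ has been chosen, and let $\bL$ be any such map to $G/K_{n+1}$. The image of $\bL$ in $G/K_n$ is $\bL_nu$ for a regular map $u:X\to G/K_n$. Using the exponential, lift $u$ to $\tilde u:X\to G/K_{n+1}$. Then $\bL_{n+1}:=\bL\tilde u^{-1}$ lifts $\bL_n$. The limit of the $\bL_n$, multiplied on the right by a constant, equals $1$ at $x_0$. By Lem.~\ref{l:torsor}(a), it comes from a non-degenerate MC element.

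If $\mathrm H^1(X,\cO_X)=0$, every torsor under a unipotent group is trivial, by induction on the dimension of the group. All $K$ are then admissible.
\end{proof}

\subsection{The isomorphism $f_J$}\label{ss:fJ}

Fix a non-degenerate $(H,J)$, and write $J=\sum_i\omega_i\otimes\xi_i$ with the $\omega_i$ linearly independent. Viewing the $\xi_i$ as left-invariant vector fields, one has
\begin{equation}\label{e:da}
d(a\circ\bL_J)=\sum_i((\xi_ia)\circ\bL_J)\,\omega_i,\qquad\xi_i(F_n\cO(H))\subset F_{n-1}\cO(H).
\end{equation}

\begin{lem}\label{l:inj}
For $p\geq0$, the map $\cO(H)\otimes\Omega^p(X)\to\Omega^p_{hol}(\tilde X)$, $a\otimes\eta\mapsto(a\circ\bL_J)\eta$ is injective.
\end{lem}

\begin{proof}
If $\sum_j(a_j\circ\bL_J)\eta_j=0$, then $\sum_ja_j(\rho_J(\gamma)\bL_J(x))\eta_j(x)=0$ for all $\gamma$ and $x$. As $\rho_J(\Gamma_X)$ is Zariski dense, $\sum_ja_j(h)\eta_j(x)=0$ for all $h\in H$ and all $x$.
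\end{proof}

\begin{prop}\label{p:iso}
Statements (a) and (b) of Thm.~A hold.
\end{prop}

\begin{proof}
(a) By Lem.~\ref{l:inj}, $f_J$ is injective. Let $B$ be its image. Any stable subalgebra contains $\cO(X)$, and it contains $\cH_X(J)$ by \eqref{e:da} and induction. So it suffices to show that $B$ is stable.

Let $(H',J')$ be any MC element. By the definition of $K_X$, one has $\rho_{J'}=\pi\circ\rho_J$ for a morphism $\pi:H\to H'$. The map $\pi(\bL_J)^{-1}\bL_{J'}$ is moderate and invariant, hence regular. Therefore the coordinates of $\bL_{J'}$ lie in $B$.

Now let $df\in B\cdot\Omega^1(X)$. We can write $df=\phi\eta$, where $\eta$ is a column of regular one-forms, $\phi$ is the row $(a_j\circ\bL_J)_j$, and $(a_j)$ is a basis of a finite-dimensional subspace of $\cO(H)$ stable under right translations. For a suitable basis, $d\phi=\phi R$ with $R$ strictly upper triangular and $dR+R\wedge R=0$. From $d^2f=0$ and Lem.~\ref{l:inj} one gets $d\eta+R\wedge\eta=0$. Thus $J':=\left(\begin{smallmatrix}R&\eta\\0&0\end{smallmatrix}\right)$ is an MC element, and $d(\phi,f)=(\phi,f)J'$. So $(\phi,f)$ is a constant row times $\bL_{J'}$, and $f\in B$.

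(b) The first equality follows from (a) and from the density of $\rho_J(\Gamma_X)$. Let $B_n$ be the last space in the statement. By \eqref{e:da} and Lems.~\ref{l:words} and \ref{l:inj}, the elements of $f_J(F_n\cO(H)\otimes1)$ are integrals of integrable words of length $\leq n$. Also $\varphi=I_{x_0}(\varphi(x_0)+[d\varphi])$ for $\varphi\in\cO(X)$. Hence $B_n\subset I_{x_0}(F_n\Int(\Omega^1(X)))\subset F_n^\delta$.

We prove $F_n^\delta\subset B_n$ by induction, the case $n=0$ being clear. Let $f\in F_n^\delta\subset A_X$. Write $f=f_J(\sum_ja_j\otimes\varphi_j)$, with the $\varphi_j$ linearly independent and $\varphi_0=1$. Any $u\in(\C\Gamma_X)_+^n$ kills $df\in B_{n-1}\cdot\Omega^1(X)$, so $f_{|u}$ is constant. This means that $a_0\in F_n\cO(H)$ and $a_j\in F_{n-1}\cO(H)$ for $j\neq0$, so $f\in B_n$. Multiplying by $\cO(X)$ gives the formula for $F_n^\mu$.
\end{proof}

\subsection{Comparison with moderate growth functions, and proof of Theorem A}\label{ss:crit}

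Identify $H$ with $G_X$. Then $\bL_J$ is a section of $P_c/K_X$, and its preimage $Q\subset P_c$ is a $K_X$-torsor over $X$. The submodule $\C\oplus\mathrm{Hom}(K_X,\mathbb G_a)$ of $\cO(K_X)$, twisted by $Q$, gives an exact sequence
$$
0\to\cO_X\to\mathcal Q_1\to\cO_X\otimes\mathrm{Hom}(K_X,\mathbb G_a)\to0 .
$$
By definition, $\kappa_J$ is its connecting map.

\begin{prop}\label{p:crit}
$A_X\subset F_\infty\cO_{mod}(\tilde X)$, with equality if and only if $\kappa_J$ is injective.
\end{prop}

\begin{proof}
A section of the morphism of schemes $\Gamma_X^{\mathrm{un}}\to G_X$ gives an isomorphism $P_c\simeq Q\times G_X$ over $P_c/K_X\simeq X\times G_X$. By Lem.~\ref{l:torsor}(b) and Prop.~\ref{p:iso}, it identifies $F_\infty\cO_{mod}(\tilde X)$ with $\cO(Q)\otimes\cO(G_X)$, and $A_X$ with the subalgebra $\cO(X)\otimes\cO(G_X)$. Since $K_X$ is prounipotent, the module $\cO(Q)/\cO(X)$ vanishes if and only if its space of invariants does. This space is $\mathrm H^0(X,\mathcal Q_1)/\cO(X)=\ker\kappa_J$.
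\end{proof}

Thm.~A is the combination of Props.~\ref{p:exist}, \ref{p:iso} and \ref{p:crit}.

\section{Finite alphabets}\label{s:B}

In this section, $X$ is affine. The connection on $\overline E(\cO(\Gamma_X^{\mathrm{un}}))$ is logarithmic, so we look for a trivialization of this bundle over $X$ which has bounded poles, as does its inverse. In \S\ref{ss:summand} we realize unipotent bundles as direct summands of one another, with a uniform bound on the poles. In \S\ref{ss:swindle} we remove the complementary summands, and in \S\ref{ss:proofB} we prove Thm.~B.

\subsection{Direct summands with bounded poles}\label{ss:summand}

Construct $\oX$ from a projective closure of $X$ by blowing up centers at infinity. A large multiple of the pull-back of the hyperplane at infinity, minus a suitable exceptional divisor, is effective and ample with support $D$. Any sufficiently large multiple $Z$ of this divisor satisfies \eqref{e:Z}.

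\begin{defn}
(a) Let $W=(W_n)_{n\geq0}$ be a sequence of vector spaces. A \emph{bundle of type $W$} is a quasi-coherent sheaf $E$ on $\oX$ with an exhaustive filtration $0=F_{-1}E\subset F_0E\subset\cdots$ and isomorphisms $\gr_nE\simeq W_n\otimes\cO_{\oX}$.

(b) A \emph{morphism of order $m$} from $E$ to a bundle $E'$ of type $W'$ is a filtered $\cO_X$-linear map $E_{|X}\to E'_{|X}$ which extends to $E\to E'(mZ)$, and whose associated graded is given by constant linear maps $W_n\to W'_n$.
\end{defn}

Orders add under composition. By \eqref{e:Z} and induction on $n$, one has
\begin{equation}\label{e:van}
\mathrm H^1(\oX,F_nE(Z))=0 .
\end{equation}
Let $\varphi_0=1,\varphi_1,\ldots,\varphi_r$ be a basis of $S_1$.

\begin{lem}\label{l:summand}
Let $E,T$ be bundles of the same type $W$, with all $W_n$ finite-dimensional. There are morphisms $\alpha:T^{r+1}\to E$ and $\beta:E\to T^{r+1}$ of order $2$ such that $\alpha\beta=\mathrm{id}$.
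\end{lem}

\begin{proof}
A map $F_{n-1}T\to F_{n-1}E(Z)$ can be extended to a map $F_nT\to F_nE(Z)$ inducing any prescribed map $\gr_nT\to\gr_nE(Z)$. Indeed, extensions exist locally, and the obstruction lies in $W_n^*\otimes\mathrm H^1(F_{n-1}E(Z))=0$. The same holds with $E$ and $T$ exchanged. In particular, there are filtered maps $a_i:T\to E(Z)$ with $\gr(a_i)=\varphi_i\cdot\mathrm{id}$, for $0\leq i\leq r$.

For each $n$, the map
\begin{equation}\label{e:surj}
(a_0,\ldots,a_r):\mathrm H^0(F_nT(Z))^{r+1}\to\mathrm H^0(F_nE(2Z))
\end{equation}
is surjective. To see this, note that by \eqref{e:van} the graded pieces of its source are the $(W_m\otimes S_1)^{r+1}$. Those of its target embed in $W_m\otimes S_2$, and the induced maps $(W_m\otimes S_1)^{r+1}\to W_m\otimes S_2$ are onto by \eqref{e:Z}.

We next construct filtered maps $b_i:E\to T(Z)$ such that $\sum_ia_ib_i=\mathrm{id}$, $\gr(b_0)=\mathrm{id}$ and $\gr(b_i)=0$ for $i>0$. Suppose that they are defined on $F_{n-1}E$, and extend them to $F_nE$ with the required graded parts. Then $\mathrm{id}-\sum_ia_ib_i$ factors through a map $W_n\otimes\cO_{\oX}\to F_{n-1}E(2Z)$. By \eqref{e:surj}, this map equals $\sum_ia_ib'_i$ for some $b'_i:W_n\otimes\cO_{\oX}\to F_{n-1}T(Z)$. Replacing $b_i$ by $b_i+b_i'$ completes the induction.

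Finally, set $\alpha_0:=a_0$, $\beta_0:=b_0+\sum_{i>0}\varphi_ib_i$, and $\alpha_i:=a_i-\varphi_ia_0$, $\beta_i:=b_i$ for $i>0$. These maps have constant graded parts and poles bounded by $2Z$, and $\sum_i\alpha_i\beta_i=\sum_ia_ib_i=\mathrm{id}$.
\end{proof}

\subsection{Isomorphisms with bounded poles}\label{ss:swindle}

Let $E^\infty$ be the direct sum of countably many copies of $E$. The next argument is the Eilenberg swindle (see \cite{Ba}), in the two-sided form known as Pe\l czy\'nski's decomposition method \cite{P}. What matters here is that it keeps the orders bounded.

\begin{prop}\label{p:swindle}
For $E,T$ as in Lem.~\ref{l:summand}, there is an isomorphism $\Phi:T^\infty_{|X}\to E^\infty_{|X}$ such that $\Phi$ and $\Phi^{-1}$ are morphisms of order $8$.
\end{prop}

\begin{proof}
The idempotent $e:=\beta\alpha$ of $T':=T^{r+1}$ has order $4$. Consider the maps
\begin{align*}
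E\oplus T'^\infty\to T'^\infty,&\qquad(v,w_0,w_1,\ldots)\mapsto(\beta v+(1-e)w_0,\ ew_0+(1-e)w_1,\ ew_1+(1-e)w_2,\ldots),\\
T'^\infty\to E\oplus T'^\infty,&\qquad(u_0,u_1,\ldots)\mapsto(\alpha u_0,\ (1-e)u_0+eu_1,\ (1-e)u_1+eu_2,\ldots).
\end{align*}
They are mutually inverse and have order $4$. Summing countably many copies and renumbering the summands, we get an isomorphism $T^\infty\simeq E^\infty\oplus T^\infty$ of order $4$ in both directions. Exchanging $E$ and $T$ gives a similar isomorphism $E^\infty\oplus T^\infty\simeq E^\infty$. Let $\Phi$ be the composition of the two.
\end{proof}

\subsection{Proof of Theorem B}\label{ss:proofB}

Set $G:=\Gamma_X^{\mathrm{un}}$. Since $dS_1\subset V_Z$ and $S_1$ generates $\cO(X)$, the algebra $I_{x_0}(\Int(V_Z))\subset A_X$ contains $\cO(X)$. It is therefore enough to construct $\cH$ inside $I_{x_0}(\Int(V_Z))$. If $G=1$, take $\cH=\C$.

Assume $G\neq1$, so that $\mathrm H^1(X,\C)\neq0$. By Hodge theory (\cite{D2}, \S3.2), the global logarithmic one-forms are closed, and their classes span $\mathrm H^1(X,\C)$ together with their complex conjugates. Hence there is such a form $\omega$ whose period character $\chi:G\to\mathbb G_a$ is surjective. Choose a one-parameter subgroup which splits $\chi$, and let $M\subset\cO(G)$ be the algebra of functions invariant under right translation by this subgroup. Then $\cO(G)=M\otimes\C[\chi]$, both factors being stable under left translations.

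The sheaf $E:=\overline E(M)$, filtered by the $\overline E(F_nM)$, is a bundle of type $W_n:=\gr_nM$. The $W_n$ are finite-dimensional, and the connection is trivial on each $\gr_nE$. Moreover $\overline E(\C[\chi])=\cO_{\oX}[y]$ with $\nabla y=\omega$, because this connection is logarithmic, has nilpotent residues, and has the required monodromy. Therefore
$$
\overline E(\cO(G))=\bigoplus_{j\geq0}E\,y^j=E^\infty .
$$
The connection $\nabla$ of this bundle preserves each $F_nE^\infty$, and it induces $d+\omega\,\partial_y$ on $\gr_nE^\infty=W_n[y]\otimes\cO_{\oX}$. By Lem.~\ref{l:torsor}(b) and Thm.~A(c), one has $\mathrm H^0(X,E^\infty)=A_X$, and $\nabla$ corresponds to $d$.

Apply Prop.~\ref{p:swindle} to $E$ and $T:=\oplus_nW_n\otimes\cO_{\oX}$. Let $\cH$ be the image under $\Phi$ of the space of constant sections of $T^\infty$, and let $\cH_n$ be the image of those of $F_nT^\infty$. Then $\cH\otimes\cO(X)\to A_X$ is bijective, and $\cH_0=\C[y]$ contains $1$.

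Let $w$ be a constant section. Then $\Phi w$ is a section of $E^\infty(8Z)$. As $\nabla$ is logarithmic and $Z$ is supported on $D$, $\nabla\Phi w$ is a section of $E^\infty\otimes\Omega^1_{\oX}(\log D)(8Z)$. So $\Phi^{-1}\nabla\Phi w$ is a section of $T^\infty\otimes\Omega^1_{\oX}(\log D)(16Z)$. This proves $d\cH\subset\cH\cdot V_Z$.

It remains to check the hypotheses of Lem.~\ref{l:words}. The space $\cH\otimes\Omega^p(X)=A_X\otimes_{\cO(X)}\Omega^p(X)$ embeds in $\Omega^p_{hol}(\tilde X)$ by Lem.~\ref{l:inj}. Choose a basis of $V_Z$ with $\omega_1=\omega$. The operators $\tau_i$ preserve each $\cH_n$. Since $\gr(\Phi)$ is constant, $\tau_1$ acts on $\cH_n/\cH_{n-1}$ by a conjugate of $\partial_y$, and the other $\tau_i$ act by zero. Thus for $f\in\cH_n$ there is an $m$ such that all products of $m$ of the $\tau_i$ send $f$ into $\cH_{n-1}$. There are finitely many such products. By induction on $n$, $f$ is killed by all sufficiently long products. Lem.~\ref{l:words} now gives $\cH\subset I_{x_0}(\Int(V_Z))$.\qed

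\section{Exact letters}\label{s:C}

In this section, $X$ is affine. In \S\ref{ss:bicomplex} we introduce a bicomplex of words in exact forms and show that its first cohomology vanishes. Thm.~C is deduced in \S\ref{ss:proofC}.

\subsection{A bicomplex of integrable words}\label{ss:bicomplex}

Since exact forms are closed, the algebra $\mathcal B:=\Int(d\cO(X))$ is graded by length. Its component $\mathcal B_j$ consists of the tensors killed by the wedge product of any two adjacent factors. On the graded-commutative algebra $\mathcal A^\bullet:=\mathcal B\otimes\Omega^\bullet(X)$, let $d$ act on the second factor, and set
$$
\delta([\omega_1|\cdots|\omega_j]\otimes\eta):=[\omega_1|\cdots|\omega_{j-1}]\otimes\omega_j\wedge\eta,\qquad\delta(1\otimes\eta):=0 .
$$
Then $\delta$ is an $\cO(X)$-linear odd derivation. One has $\delta^2=0$ by integrability, and $d\delta+\delta d=0$ because the letters are closed. Set $\mathbf d:=d+\delta$. By \eqref{e:dI}, $w\otimes\eta\mapsto I_{x_0}(w)\eta$ is a morphism of differential graded algebras $I:(\mathcal A^\bullet,\mathbf d)\to(\Omega^\bullet_{hol}(\tilde X),d)$.

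\begin{lem}\label{l:koszul}
If $\eta\in\mathcal B_j\otimes\Omega^1(X)$ and $\delta\eta=0$, then $\eta=\delta h$ for some $h\in\mathcal B_{j+1}\otimes\cO(X)$.
\end{lem}

\begin{proof}
We adapt the standard homotopy of the Koszul complex. Since $X$ is smooth and affine, $\Omega^1(X)$ is a projective $\cO(X)$-module and $\delta:\mathcal B_1\otimes\cO(X)\to\Omega^1(X)$ is onto. Choose an $\cO(X)$-linear section $\iota$, and extend it to an $\mathcal A^0$-linear odd derivation of $\mathcal A^\bullet$. The derivation $\Theta:=\delta\iota+\iota\delta$ commutes with $\delta$ and preserves each $\mathcal B_j\otimes\Omega^p(X)$. It is the identity on $\Omega^1(X)$ and on $\iota(\Omega^1(X))$.

Let $\mathfrak a$ be the ideal generated by these two spaces. It contains $\mathcal A^{>0}$, and $\Theta(\mathcal A^0)=\iota\delta(\mathcal A^0)\subset\mathfrak a$. So $\Theta(\mathcal A^\bullet)\subset\mathfrak a$, and the Leibniz rule gives $(\Theta-m)(\mathfrak a^m)\subset\mathfrak a^{m+1}$. The generators of $\mathfrak a$ have degree one for the sum of the length and the form degree. Hence $\mathcal B_j\otimes\Omega^1(X)$, which lies in $\mathfrak a$, meets $\mathfrak a^{j+2}$ trivially. It is therefore killed by $\prod_{m=1}^{j+1}(\Theta-m)$. On this space, $\Theta$ thus has an inverse which is a polynomial in $\Theta$. The element $\eta':=\Theta^{-1}\eta$ is $\delta$-closed, and $\eta=\Theta\eta'=\delta(\iota\eta')$.
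\end{proof}

\begin{prop}\label{p:H1}
$\mathrm H^1(\mathcal A^\bullet,\mathbf d)=0$.
\end{prop}

\begin{proof}
Let $\eta=\eta_j+\cdots+\eta_m$ be a cocycle, decomposed by length. Then $\delta\eta_j=0$, so $\eta_j=\delta h$ with $h\in\mathcal B_{j+1}\otimes\cO(X)$. If $j<m$, the components of $\eta-\mathbf dh$ have lengths between $j+1$ and $m$. We may therefore assume $j=m$. Then $\eta-\mathbf dh=-dh$ lies in $\mathcal B_{m+1}\otimes d\cO(X)$, and it is killed by $\delta$ since it is killed by $\mathbf d$ and $d$. Viewed as a word, it is thus an element $w\in\mathcal B_{m+2}$, and $\mathbf d(w\otimes1)=-dh$.
\end{proof}

\subsection{Proof of Theorem C}\label{ss:proofC}

Let $R$ be a strictly upper triangular $m\times m$ matrix of regular one-forms with $dR+R\wedge R=0$. We construct a unitriangular matrix $\Lambda$ over $\mathcal A^0$ with $\mathbf d\Lambda=\Lambda R$, by induction on the distance to the diagonal. The entry $(\Lambda R)_{ij}$ only involves the $\Lambda_{ik}$ with $k<j$, and its differential is $(\Lambda(R\wedge R+dR))_{ij}=0$. Prop.~\ref{p:H1} then provides $\Lambda_{ij}$.

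(a) The matrix $I(\Lambda)$ is an invertible constant matrix times $\bL_R$. So the entries of $\bL_R$ lie in $I(\mathcal A^0)$. Letting $R$ run over the images of a non-degenerate MC element in all finite-dimensional representations, we obtain $A_X=I(\mathcal A^0)$ from Thm.~A(a). Finally $I(\mathcal A^0)=I_{x_0}(\mathcal B)$, since the latter is an algebra containing $\cO(X)$.

(b) As $X$ is affine, a unipotent connection has a basis $(e_j)$ with $\nabla e_j=\sum_ke_kR_{kj}$, where $R$ is as above. The map $e_j\mapsto(\Lambda_{ij})_i$ embeds it in $(\mathcal A^0,\mathbf d)^m$. The image lies in $(W\otimes\cO(X))^m$ for a finite-dimensional graded subspace $W\subset\mathcal B$ with $\delta W\subset W\otimes d\cO(X)$. In a basis of $W$ ordered by length, $\delta$ is a strictly triangular matrix $dM$ of exact forms, and $\delta^2=0$ reads $dM\wedge dM=0$.\qed

\section{MC elements on configuration spaces}\label{s:D}

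After two lemmas on prounipotent groups (\S\ref{ss:groups}), we show in \S\ref{ss:apparent} that a finite alphabet excludes poles along certain curves on a surface. In \S\ref{ss:proofD} we apply this to $\oC\times\oC$, where such poles are forced by the positivity of the genus.

\subsection{Two lemmas on prounipotent groups}\label{ss:groups}

We say that a prounipotent group has \emph{property} (P) if it has dimension $\geq2$ and any two commuting elements of its Lie algebra are linearly dependent.

\begin{lem}\label{l:P}
(a) If $C$ is a curve of negative Euler characteristic, $\pi_1(C)^{\mathrm{un}}$ has property \textup{(P)}.

(b) Let $N$ have property \textup{(P)} and let $N'\neq1$ be a closed normal subgroup. Then each term of the derived series of $N'$ has trivial centralizer in $N$.
\end{lem}

\begin{proof}
(a) Take two independent commuting elements. After subtracting a multiple of one from the other, their leading terms for the lower central series are independent commuting elements $\xi,\xi'$ of the associated graded Lie algebra $\mathfrak s$. If $C$ is affine, $\mathfrak s$ is free. This contradicts the Shirshov-Witt theorem, by which subalgebras of free Lie algebras are free (\cite{R}, Ch.~2).

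If $C$ is complete of genus $g\geq2$, then $\mathfrak s$ has generators $a_i,b_i$ ($1\leq i\leq g$) and the single relation $\sum_i[a_i,b_i]=0$ (\cite{La}). After a symplectic change of basis, the degree one parts of $\xi$ and $\xi'$ do not involve $a_1$. Reading the relation as a definition of $[a_1,b_1]$, one gets $\mathfrak s=\mathfrak k\rtimes\C a_1$, where $\mathfrak k$ is free on $b_1$ and the $\mathrm{ad}(a_1)^ja_i$, $\mathrm{ad}(a_1)^jb_i$ with $i\geq2$, $j\geq0$. As $\xi,\xi'\in\mathfrak k$, we reach the same contradiction.

(b) A one-dimensional ideal of a pronilpotent Lie algebra is central, which (P) forbids. So $\dim N'\geq2$, and by (P) the centralizer of $N'$ is trivial. In particular, the derived subgroup of $N'$ is again a nontrivial normal subgroup of $N$. One concludes by induction.
\end{proof}

The following form of the Birkhoff factorization is standard.

\begin{lem}\label{l:birkhoff}
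If $H$ is prounipotent, each $u\in H(\C((t)))$ is uniquely a product $u_-u_+$, where $u_+\in H(\C[[t]])$, $u_-\in H(\C[t^{-1}])$ and $u_-(\infty)=1$.
\end{lem}

\begin{proof}
This holds for $\mathbb G_a$, and it passes to central extensions and to inverse limits.
\end{proof}

\subsection{Apparent poles}\label{ss:apparent}

Let $\Sigma$ be a smooth connected algebraic surface, $U\subset\Sigma$ a dense open subset and $Y\subset\Sigma$ an irreducible curve. Let $Y^\circ$ be a smooth dense open subset of $Y$ such that $U\cup Y^\circ$ is open.

\begin{prop}\label{p:apparent}
Let $(H,J)$ be an MC element for $U$ with a finite alphabet. Let $N\subset H$ be a closed normal subgroup with property \textup{(P)} and Lie algebra $\mathfrak n$. Assume that:
\begin{itemize}
\item[(i)] $\rho_J$ factors through $\pi_1(U\cup Y^\circ)$;
\item[(ii)] $J$ modulo $\mathfrak n$ has no pole along $Y$;
\item[(iii)] the Zariski closure of $\rho_J(\pi_1(Y^\circ))$ contains a nontrivial closed normal subgroup of $N$.
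\end{itemize}
Then $J$ has no pole along $Y$.
\end{prop}

\begin{proof}
We may assume $Y\cap U=\emptyset$. The hypotheses are unaffected by shrinking $Y^\circ$. Write $J=\sum_i\omega_i\otimes\xi_i$, a finite sum with the $\xi_i$ linearly independent. Let $O$ be the local ring of $\Sigma$ along $Y$, let $t$ be a uniformizer, and let $s\in O$ be nonconstant on $Y$. The module $\mathcal T:=O\,t\partial_t\oplus O\,\partial_s$ of vector fields is closed under brackets and preserves each $t^jO$. For $v\in\mathcal T$, let $\mathrm{ord}(v)\geq0$ be the order of the pole of $J(v)$ along $Y$. It is finite because the alphabet is finite. Set $k:=\max(\mathrm{ord}(t\partial_t),\mathrm{ord}(\partial_s))$.

\smallskip
\emph{Step 1: there exists $v\in\mathcal T\smallsetminus t\mathcal T$ with $\mathrm{ord}(v)=0$.} This is clear if $k=0$. Otherwise, write $\{t\partial_t,\partial_s\}=\{v_1,v_2\}$ with $\mathrm{ord}(v_1)=k$, and choose $v\in v_2+Ov_1$ such that $l:=\mathrm{ord}(v)$ is minimal. Suppose that $l\geq1$. In the MC equation
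$$
v_1(J(v))-v(J(v_1))-J([v_1,v])+[J(v_1),J(v)]=0,
$$
the first three terms have poles of order $\leq k<k+l$. So the leading coefficients $A:=(t^kJ(v_1))_{|Y}$ and $B:=(t^lJ(v))_{|Y}$ commute. By (ii), they lie in $\C(Y)\otimes\mathfrak n$. By (P), applied at the points of $Y$, one has $B=\varphi_{|Y}A$ for some $\varphi\in O$. Then $\mathrm{ord}(v-\varphi t^{k-l}v_1)<l$, a contradiction.

After multiplying $v$ by a unit, we have either $v=t\partial_t+tb\,\partial_s$ or $v=\partial_s+b\,t\partial_t$, with $b\in O$. Shrink $Y^\circ$ so that, near each of its points, $(t,s)$ are coordinates and $b$, the $\omega_i(v)$ and the $t^{k+1}\omega_i$ are regular. Fix $y_0\in Y^\circ$ and a branch $\bL$ of $\bL_J$ near $y_0$. By (i), $\bL$ is single-valued on the complement of $Y$ in a neighborhood of $y_0$. By \eqref{e:da} and induction on $n$, the function $a\circ\bL$ is meromorphic for each $a\in F_n\cO(H)$. It suffices to show that these functions have no pole.

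\smallskip
\emph{Step 2: the case $v=t\partial_t+tb\,\partial_s$.} Let $a\in F_n\cO(H)$. By \eqref{e:da} and induction on $n$, $v(a\circ\bL)$ is holomorphic. But $v$ takes a function with a pole of order $m\geq1$ along $Y$ to a function with a pole of the same order. So $a\circ\bL$ is holomorphic.

\smallskip
\emph{Step 3: the case $v=\partial_s+b\,t\partial_t$.} The curve $Y^\circ$ is a leaf of the foliation defined by $v$. Let $\Delta$ be a small transversal disc $\{s=s(y_0)\}$ through $y_0$, with coordinate $t$, and let $u(t):=\bL_{|\Delta}\in H(\C((t)))$. For small $t$, a loop $\gamma$ in $Y^\circ$ based at $y_0$ lifts to a path $\gamma_t$ in a leaf, with $s\circ\gamma_t=s\circ\gamma$. This path runs from $t\in\Delta$ to $h_\gamma(t)\in\Delta$, where $h_\gamma$ is the holonomy germ. The invertible germs fixing $0$, taken modulo $t^{k+2}$, form a solvable group. Hence there is a term $\Pi'$ of the derived series of $\pi_1(Y^\circ,y_0)$ such that
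$$
h_\gamma(t)=t+O(t^{k+2})\qquad\text{for all }\gamma\in\Pi'.
$$

Let $\gamma\in\Pi'$. For small $t\neq0$, close up $\gamma_t$ by the segment in $\Delta$ from $h_\gamma(t)$ to $t$. This gives a loop in $U$ which is homotopic to $\gamma$ in $U\cup Y^\circ$. The transport of $J$ along it is
$$
m_\gamma(t):=u(t)^{-1}\rho_J(\gamma)u(t).
$$
The integral of $|\omega_i|$ over this loop stays bounded as $t\to0$. On $\gamma_t$, this is because $\omega_i(v)$ is regular. On the segment, it is because the length is $O(|t|^{k+2})$ while $\omega_i=O(|t|^{-k-1})$. Each coordinate of $m_\gamma(t)$ is a finite linear combination of iterated integrals of the $\omega_i$ along the loop, so it is bounded. Therefore $m_\gamma\in H(\C[[t]])$.

Write $u=u_-u_+$ as in Lem.~\ref{l:birkhoff}. By (ii), the image of $u$ in $H/N$ is holomorphic, so $u_-\in N(\C[t^{-1}])$ by uniqueness. The element
$$
u_-^{-1}\rho_J(\gamma)u_-=u_+m_\gamma u_+^{-1}
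$$
lies both in $H(\C[t^{-1}])$ and in $H(\C[[t]])$. It is thus constant, and equal to its value $\rho_J(\gamma)$ at $t=\infty$. So every value of $u_-$ centralizes $\rho_J(\Pi')$, hence its Zariski closure. By (iii) and Lem.~\ref{l:P}(b), $u_-=1$. Thus $\bL_{|\Delta}$ is holomorphic. Since $y_0\in Y^\circ$ was arbitrary, $\bL$ has no pole along $Y$.
\end{proof}

\subsection{Proof of Theorem D}\label{ss:proofD}

\subsubsection{Proof of (a)}

Suppose that $J$ has a finite alphabet. Restrict it to a nonempty slice of $U$ on which $z_3,\ldots,z_n$ are constant. Then push its values forward by the group morphism induced by the projection $\Conf_n(C)\to\Conf_2(C)$. If $C$ is an elliptic curve, use instead the map $z\mapsto(z_1-z_3,z_2-z_3)$ to $\Conf_2(C\smallsetminus\{0\})$. In both cases the slice is identified with an open subset of the target. This reduces us to the case where $n=2$ and $C$ has genus $g\geq1$ and negative Euler characteristic.

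Let $\oC$ be the smooth completion of $C$, and let $\Sigma:=\oC\times\oC$, with projections $p_1,p_2$. Any morphism $\rho$ from $\pi_1(\Conf_2(C))$ to a prounipotent group extends to $G$. Pushing $J$ forward gives an MC element $J^\rho$ for $U$, with a finite alphabet and with monodromy $\rho$. Let $\rho_i$ be the morphism to $\pi_1(C)^{\mathrm{un}}$ induced by $p_i$, and let $\lambda$ be the morphism to $\mathrm H_1(\oC,\C)$ induced by $p_1$.

\begin{lem}\label{l:nopole}
Let $Y\subset\Sigma$ be an irreducible curve.

(a) If $p_i$ is nonconstant on $Y$, then $J^{\rho_i}$ has no pole along $Y$.

(b) If $p_2$ is nonconstant on $Y$, then $J^\lambda$ has no pole along $Y$.
\end{lem}

\begin{proof}
(a) Apply Prop.~\ref{p:apparent} with $H=N=\pi_1(C)^{\mathrm{un}}$ and $Y^\circ\subset p_i^{-1}(C)$. Conditions (i) and (ii) are clear. The image of $\pi_1(Y^\circ)$ in $\pi_1(C)$ has finite index, so it is Zariski dense in $N$. This gives (iii).

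(b) If $p_1$ is nonconstant on $Y$, this follows from (a), since $\lambda$ factors through $\rho_1$. There remains the case $Y=\{q\}\times\oC$. Take $Y^\circ\subset\Conf_2(\oC)$ and a base point on $Y^\circ$. Set $\Pi:=\pi_1(\Conf_2(\oC))$, and let $\Pi_i$ be the kernel of $p_{i*}:\Pi\to\pi_1(\oC)$. As $\pi_2(\oC)=0$, $\Pi_i$ is the fundamental group of the fiber of $p_i$, a free group of rank $2g$. In particular, $\pi_1(Y^\circ)$ maps onto $\Pi_1$.

The morphism $\lambda$ factors through $\Pi$, and it identifies $\Pi_2^{ab}\otimes\C$ with $\mathrm H_1(\oC,\C)$. So the conjugation action of $\Pi$ on $\Pi_2^{ab}\otimes\C$ is trivial. The automorphisms of $\Pi_2^{\mathrm{un}}$ which are trivial on its abelianization form a prounipotent group $\mathrm{Aut}_1$. Conjugation and $\lambda$ define a morphism
$$
\rho:\Pi\to\mathrm{Aut}_1\times\mathrm H_1(\oC,\C).
$$
Let $H$ and $N$ be the Zariski closures of $\rho(\Pi)$ and $\rho(\Pi_2)$. By Lem.~\ref{l:P}, $\Pi_2^{\mathrm{un}}$ has property (P) and trivial center. So $N\simeq\Pi_2^{\mathrm{un}}$ has property (P).

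We check the hypotheses of Prop.~\ref{p:apparent} for $J^\rho$. Condition (i) holds because $U\cup Y^\circ\subset\Conf_2(\oC)$. The morphism to $H/N$ factors through $\rho_2$, so (ii) follows from (a). A small loop around the diagonal belongs to $\Pi_1\cap\Pi_2$. In $\Pi_2$ it is a product of $g$ commutators of free generators, and it is nontrivial in $\Pi_2^{\mathrm{un}}$. Hence the closure of $\rho(\Pi_1\cap\Pi_2)$ is a nontrivial normal subgroup of $N$, which gives (iii). So $J^\rho$ has no pole along $Y$, and neither has its image $J^\lambda$.
\end{proof}

By Lem.~\ref{l:nopole}(b), the poles of $J^\lambda$ lie on finitely many fibers of $p_2$. The restriction of $J^\lambda$ to a general fiber is therefore a holomorphic one-form on $\oC$ with values in $\mathrm H_1(\oC,\C)$. Its period along any cycle is the class of that cycle. Consequently every class in $\mathrm H^1(\oC,\C)$ is represented by a holomorphic form. This gives $2g\leq g$, a contradiction.\qed

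\subsubsection{Proof of (b)}

(i)$\Rightarrow$(ii). For $n=1$, take the element $J_\sigma$ of \cite{EZ1}, built from representatives of a basis of $\mathrm H^1_{\mathrm{dR}}(C)$. In genus $0$, $X$ is the complement of a hyperplane arrangement. By \cite{K}, the logarithmic connection with values in its completed holonomy Lie algebra is non-degenerate.

(ii)$\Rightarrow$(i) follows from (a), since $G_X=\Gamma_X^{\mathrm{un}}$.

(ii)$\Rightarrow$(iii). Take $\cH=\cH_X(J)$, and use Thm.~A(a) and \eqref{e:da}.

(iii)$\Rightarrow$(ii). Let $\mathfrak m\subset\cO(X)$ be the ideal of functions vanishing at $x_0$. By Thm.~A, the map $f\mapsto(\gamma\mapsto f(\gamma x_0))$ induces an isomorphism $A_X/\mathfrak mA_X\to\cO(\Gamma_X^{\mathrm{un}})$. It therefore restricts to an equivariant algebra isomorphism $\cH\to\cO(\Gamma_X^{\mathrm{un}})$. The inverse of the latter is $a\mapsto a\circ\bL$, for a moderate equivariant map $\bL:\tilde X\to\Gamma_X^{\mathrm{un}}$ with $\bL(x_0)=1$. By Lem.~\ref{l:torsor}(a), $\cH=\cH_X(J)$ for a non-degenerate $J$. By \eqref{e:da} and Lem.~\ref{l:inj}, the inclusion $d\cH\subset\cH\cdot V$ gives $\sum_i(\xi_ia)(1)\,\omega_i\in V$ for all $a$. So $J\in V\otimes\mathrm{Lie}(\Gamma_X^{\mathrm{un}})$.\qed

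\part{Complements}

\section{Complete curves and finite models}

\subsection{Complete curves}

The following example shows that the condition in Thm.~A(c) cannot be omitted.

\begin{prop}\label{p:compact}
If $X$ is a complete curve of genus $g\geq2$, then $A_X\neq F_\infty\cO_{mod}(\tilde X)$.
\end{prop}

\begin{proof}
Every MC element is an image of the tautological one, with values in the free prounipotent group on $\Omega^1(X)^*$. The monodromy of the latter is dense, since it is so on the abelianization. Hence $G_X$ is free of rank $g$. Let $K'$ be the image of $K_X$ in the maximal two-step nilpotent quotient of $\Gamma_X^{\mathrm{un}}$. Then
$$
\dim K'=\Big(2g+\tbinom{2g}2-1\Big)-\Big(g+\tbinom g2\Big)=g+g^2-1+\tbinom g2 .
$$
The image of $K'$ in the abelianization of $\Gamma_X^{\mathrm{un}}$ has dimension $g$, so $\dim[K',K']\leq\binom g2$. Therefore $\dim\mathrm{Hom}(K_X,\mathbb G_a)\geq g+g^2-1>g=\dim\mathrm H^1(X,\cO_X)$, and $\kappa_J$ is not injective.
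\end{proof}

\subsection{Finite models of the de Rham algebra}

By a theorem of Brieskorn \cite{Bri}, the de Rham algebra of the complement of a hyperplane arrangement has a finite-dimensional quasi-isomorphic subalgebra. This has no analogue in positive genus.

\begin{cor}
Let $C$ be an affine curve of genus $\geq1$, let $n\geq2$ and $X=\Conf_n(C)$. There is no quasi-isomorphism from a finite-dimensional commutative differential graded algebra to $\Omega^\bullet(X)$.
\end{cor}

\begin{proof}
Let $B^\bullet\to\Omega^\bullet(X)$ be such a morphism, and let $\mathcal M\to B^\bullet$ be a $1$-minimal model. Then $\mathcal M$ is the cochain algebra of a pronilpotent Lie algebra $\mathfrak h$, and the composite $\mathcal M\to\Omega^\bullet(X)$ is an $\mathfrak h$-valued MC element $J$ with letters in the image of $B^1$. By Grothendieck's comparison theorem \cite{G}, this composite makes $\mathcal M$ a $1$-minimal model of the manifold $X$. By Sullivan's theorem \cite{S}, $\rho_J$ then identifies $\exp\mathfrak h$ with $\Gamma_X^{\mathrm{un}}$. This contradicts Thm.~D(b).
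\end{proof}

\end{document}
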